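\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem*{Thmintro}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sE}{\mathscr E}
\newcommand{\sK}{\mathscr K}
\newcommand{\sR}{\mathscr R}
\newcommand{\bt}{\mathbf t}
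\newcommand{\fps}{[\![h]\!]}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KZ}{\mathrm{KZ}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of the comparison theorem]{Cyclotomic Knizhnik--Zamolodchikov equations and Letzter--Kolb coideals: a short proof of the comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Commer, Neshveyev, Tuset and Yamashita proved that the Letzter--Kolb $*$-coideals and the cyclotomic Knizhnik--Zamolodchikov equations give equivalent ribbon braided quantizations of an irreducible compact symmetric space. We give a short proof that covers all parameters in both the Hermitian and the non-Hermitian case. It is organized around the constant term of the universal $K$-matrix. This element of the complex group produces the spherical vectors of the coideal, determines the leading parameter of the KZ-equation, and forces all obstructions to an equivalence to vanish.
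\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the comparison of two quantizations of a symmetric space $U/U^\theta$, where $U$ is a compact, simple and simply connected Lie group. The prototype is Drinfeld's theorem \cite{Dr1,Dr2} that $U_h(\fg)$ is a twist of the quasi-bialgebra defined by the Knizhnik--Zamolodchikov (KZ) equations.

For symmetric spaces, the algebraic side consists of the coideals $U_h^\bt(\fg^\theta)$ of Letzter and Kolb \cite{Le1,Ko1}. Their universal $K$-matrices were constructed by Balagovi\'c and Kolb \cite{BK,Ko2}, following Bao and Wang \cite{BW1}. The analytic side is the monodromy of the cyclotomic KZ-equations of Enriquez and Etingof \cite{En,EE}. Brochier \cite{Br} proved a comparison theorem for the cyclotomic equations when the fixed point algebra is a Cartan subalgebra. For symmetric pairs, De Commer, Neshveyev, Tuset and Yamashita conjectured an equivalence in \cite{D1} and proved its formal version in \cite[Theorems 5.4, 5.5, 5.8 and 5.10]{D2}. This is the result we reprove.

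\begin{Thmintro}[Theorem \ref{thm:main}]
Every $*$-coideal $U_h^\bt(\fg^\theta)$, $\bt\in\cT^*$, defines a coaction on $\cU(L)\fps$ for a conjugate $L$ of $G^\theta$. This coaction is a twisting of the cyclotomic KZ quasi-coaction with uniquely determined parameters $s\in\R$ and $\mu\in h\R\fps$. Both are zero in the non-Hermitian case, and otherwise $s$ is given by \eqref{eq:s}. The twisting matches the Balagovi\'c--Kolb ribbon twist-braids with those of the KZ-equations.
\end{Thmintro}

The proof in \cite{D2}, the only one we know of, first classifies the associators and then the ribbon braids. We start from the $K$-matrix $\sK$ instead.
\begin{itemize}
\item A lowest weight vector is cyclic for the coideal, and the action of $\sK$ on it is explicit. So $\sK$ has no pole at $h=0$, and its constant term $k\in G$ is found from a $2\times2$ matrix. This replaces the Poisson geometry and the $r$-matrix computations of \cite[\S\S3.3--3.5]{D2}, and the integrality argument of \cite[\S4.5]{D2}.
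\item The twisted conjugacy class of $k$ is a closed copy of $G/L$, so all spherical vectors come from $\sK$. This replaces Letzter's theorem on spherical vectors \cite{Le2}, \cite[Appendix B]{D2}.
\item If associators and ribbon braids are compared in a single induction, one of the braid identities shows that every obstruction vanishes. The same identity yields an invariant that detects $s+\mu$. Thus we never expand a solution of the KZ-equation, and we do not need the second order analysis of \cite[\S2.6]{D2}.
\end{itemize}

These ideas have antecedents. Controlling obstructions by a braiding is the strategy of \cite{Dr1} and \cite{Br}. Cyclic vectors are used for integrality questions by Bao and Wang \cite{BW2}. Spherical vectors were obtained from the reflection equation by Noumi \cite{No}, and for numerical $q$ De Commer and Matassa \cite{DM} showed that $\sK$ produces all of them, except possibly in five exceptional types. From \cite{D2} we keep the framework, the description of co-Hochschild cohomology by Tor, the interpolated Cayley transform, the second half of the induction step in Theorem~\ref{thm:rigid}, and the treatment of the diagram automorphism. Proofs of these steps are included. We do not reprove the classification in \cite{D2} of quasi-coactions without a ribbon braid, which is not needed here.

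Besides classical Lie theory and commutative algebra, we take as known only Drinfeld's theorem and the constructions of the two objects being compared. They are stated in Sections~\ref{ssec:drinfeld}, \ref{ssec:KZ} and~\ref{ssec:coideal}.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:class} classifies ribbon braided quasi-coactions, Section \ref{sec:LK} treats the coideals, and Section \ref{sec:compar} combines the two.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and multiplier algebras}
Let $\fu$ be a compact simple Lie algebra, $\fg$ its complexification, and $U\subset G$ the simply connected groups. We normalize the invariant form by $(\alpha,\alpha)=2$ for short roots and denote the dual tensor by $t\in\fg\otimes\fg$. Put $q=e^h$, $h^*=h$, and $X^*=-X$ for $X\in\fu$. The coefficient of $h^n$ in $a$ is $a^{(n)}$.

For a reductive subgroup $L\subset G$, let $\cU(L\times G^n)$ be the linear dual of $\cO(L)\otimes\cO(G)^{\otimes n}$. It is the product of the \emph{blocks} $\End(V)$ over the irreducible representations $V$ of $L\times G^n$. Its legs are numbered $0,\dots,n$. A subscript such as $01$ indicates a coproduct, and $\beta_j$ denotes an automorphism $\beta$ applied to leg $j$. The nonzero group-like elements of $\cU(G)$ form $G$, the primitive ones form $\fg$, and $\fg\cap\cU(L)$ is the Lie algebra $\fl$ of $L$. We will often use the following standard fact.
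\begin{itemize}
\item[(R)] Let $\dim V<\infty$. Two representations on $V\fps$ of $\fg$, or of a finite dimensional semisimple algebra, that agree modulo $h$ are conjugate by an element of $1+h\End(V)\fps$.
\end{itemize}

\subsection{Quasi-coactions, ribbon twist-braids and twisting}\label{ssec:twist}
All coproducts and coaction maps below equal $\Delta$ modulo $h$ and are counital, and each block of the target depends on finitely many blocks of the source. All associators, $R$-matrices and twists equal $1$ modulo $h$, and become $1$ when the counit $\epsilon$ is applied to a leg other than the zeroth.

Let $(\cU(G)\fps,\Delta_h,\Phi,\cR)$ be a quasi-triangular quasi-bialgebra in this multiplier sense. A \emph{quasi-coaction} on $\cU(L)\fps$ is a homomorphism $\alpha\colon\cU(L)\fps\to\cU(L\times G)\fps$ together with an associator $\Psi\in\cU(L\times G^2)\fps$ such that
\begin{equation}\label{eq:pent}
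\Psi\,(\alpha\otimes\id)\alpha(x)=(\id\otimes\Delta_h)\alpha(x)\,\Psi,\qquad
\Phi_{123}\Psi_{0,12,3}\Psi_{0,1,2}=\Psi_{0,1,23}\Psi_{01,2,3}.
\end{equation}
It is a \emph{coaction} if $\Phi=1$ and $\Psi=1$. For an automorphism $\beta$ of the quasi-triangular quasi-bialgebra, a \emph{ribbon $\beta$-braid} is an invertible $\cE\in\cU(L\times G)\fps$ such that
\begin{align}
\cE\,\beta_1(\alpha(x))&=\alpha(x)\,\cE,\label{eq:b0}\\
\cE_{01,2}&=\Psi^{-1}\cR_{21}\Psi_{021}\,\cE_{02}\,\beta_2(\Psi_{021}^{-1}\cR_{12}\Psi),\label{eq:b1}\\
\cE_{0,12}&=\Psi\,\cE_{01,2}\,\cE_{01}\,\beta_1\beta_2(\Psi)^{-1}.\label{eq:b2}
\end{align}

\emph{Twisting} by $\cF\in\cU(G^2)\fps$ and $\cG\in\cU(L\times G)\fps$ conjugates $\Delta_h$ by $\cF$ and $\alpha$ by $\cG$, and replaces $\Phi$, $\cR$, $\Psi$ by
\[
\cF_{23}\cF_{1,23}\Phi\cF_{12,3}^{-1}\cF_{12}^{-1},\qquad \cF_{21}\cR\cF^{-1},\qquad
\cF_{12}\cG_{0,12}\Psi\cG_{01,2}^{-1}\cG_{01}^{-1}.
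\]
Suppose that $v\in1+h\,\cU(G)\fps$ satisfies
\begin{equation}\label{eq:v}
\cF=(v\otimes v)(\beta\otimes\beta)(\cF)\Delta_h(v)^{-1}.
\end{equation}
Then
\begin{equation}\label{eq:twistE}
\cE\mapsto\cG\,\cE\,\beta_1(\cG)^{-1}v_1^{-1}
\end{equation}
is a bijection from the ribbon $\beta$-braids onto the ribbon $(\Ad v)\beta$-braids of the twisted quasi-coaction. To see this, adjoin a group-like element $b$ implementing $\beta$. Then \eqref{eq:b0}--\eqref{eq:b2} say that $\cE b_1$ is a ribbon $\id$-braid, conjugation by $\cG$ transports such braids, and \eqref{eq:v} says that $vb$ is group-like for the new coproduct.

Let $\cD=(\cU(G)\fps,\Delta,\Phi_\KZ,e^{-ht})$ be Drinfeld's quasi-bialgebra, where $\Phi_\KZ=\Phi(\hbar t_{12},\hbar t_{23})$ and $\hbar=h/\pi i$. Consider a quasi-coaction $(\Delta,\Psi)$ of $\cD$ and an automorphism $\beta$ of $G$. By \eqref{eq:pent}, $\Psi$ is invariant under conjugation by $L$. For $g\in G$, the map $\cE\mapsto\cE g_1^{-1}$ turns ribbon $\beta$-braids into ribbon $(\Ad g)\beta$-braids, compatibly with twisting by $(1,\cG)$. Reducing \eqref{eq:b0}--\eqref{eq:b2} modulo $h$ shows that $\cE^{(0)}=1\otimes k$, where $k\in G$ and $(\Ad k)\beta$ is trivial on~$L$.

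\subsection{Symmetric pairs and cyclotomic KZ-equations}\label{ssec:KZ}
Let $\vartheta\neq\id$ be an involution of $\fu$. Put $L=G^\vartheta$, a connected group, and $\fm=\fl^\perp\subset\fg$. In the \emph{non-Hermitian} case the $\fl$-module $\fm$ is irreducible, and we put $Z=0$. In the \emph{Hermitian} case we fix one of the two central elements $Z$ of $\fl\cap\fu$ with $(\ad Z)^2=-1$ on $\fm$. Then $\vartheta=\exp(\pi\ad Z)$, and the eigenspaces $\fm_\pm$ of $\ad Z$ for $\pm i$ are irreducible. In both cases the centralizer of $\fl$ in $\fg$ is $\C Z$.

Write $t=t^\fl+t^\fm$, and let $C$ be the Casimir element of $\fl$ defined by $t^\fl$. For $s\in\R$, let $\Psi_s$ be the normalized monodromy from $0$ to $1$ of
\[
Y'(w)=\Big(\frac{\hbar(t^\fl_{12}-t^\fm_{12})}{w+1}+\frac{\hbar t_{12}}{w-1}+\frac{\hbar(2t^\fl_{01}+C_1)+sZ_1}{w}\Big)Y(w).
\]
In each block the coefficients $\Psi_s^{(n)}$ are analytic in $s$, and $\Psi_s^{(0)}=1$. The residues are skew-adjoint, so $\Psi_s$ is unitary, as is $\Phi_\KZ$.

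A \emph{parameter} is a series $\zeta=s+\mu$ with $s\in\R$ and $\mu\in h\C\fps$; in the non-Hermitian case only $\zeta=0$ is allowed. Taylor expansion at $s$ defines $\Psi_\zeta$, denoted by $\Psi_{\KZ,s;\mu}$ in \cite{D2}. The pair $(\Delta,\Psi_\zeta)$ is a quasi-coaction of $\cD$ with the ribbon $\vartheta$-braid
\[
\cE_\zeta=\exp\big(-h(2t^\fl_{01}+C_1)-\pi i\zeta Z_1\big),
\]
see \cite{En,EE} and \cite[Theorem 3.8]{D1}. (In the setting of \cite{D1}, the term $sZ_1$ arises by tensoring the zeroth leg with a character of $\fl$. The formal identities follow by Taylor expansion.)

The constant term of $\cE_\zeta$ leads to the automorphism
\[
\sigma_s=\exp(-\pi is\ad Z)\,\vartheta.
\]
It acts as $1$ on $\fl$, as $-1$ on $\fm$ in the non-Hermitian case, and as $-e^{\pm\pi s}$ on $\fm_\pm$ in the Hermitian case. So it is semisimple, with fixed point algebra $\fl$.

\section{Classification of ribbon braided quasi-coactions}\label{sec:class}

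\subsection{A criterion for coboundaries}
For $T\in\cU(L\times G)$ and $\psi\in\cU(L\times G^2)$, put
\[
dT=T_{01,2}-T_{0,12}+T_{0,1},\qquad d\psi=\psi_{01,2,3}-\psi_{0,12,3}+\psi_{0,1,23}-\psi_{0,1,2}.
\]

\begin{Lem}\label{lem:koszul}
Let $L\subset G$ be any reductive subgroup. Let $x_1,\dots,x_p\in\cO(G)$ vanish on $L$, and assume that their differentials at the unit form a basis of $(\fg/\fl)^*$. If $d\psi=0$ and $\psi$ vanishes on all $1\otimes(x_i\otimes x_j-x_j\otimes x_i)$, then $\psi=dT$ for some $T$.
\end{Lem}

\begin{proof}
Put $\cO=\cO(G)$. Take the bar resolution $\cO(L)\otimes\cO^{\otimes n}\otimes\cO$ of the $\cO$-module $\cO(L)$ and tensor it over $\cO$ with the residue field at the unit. The transpose of the resulting differential $\partial$ is $d$.

Antisymmetrization in the $x_i$ maps the Koszul complex of $x_1,\dots,x_p$ to the bar resolution. This is a chain map: the first face vanishes since $x_i|_L=0$, the middle faces cancel by commutativity, and the last face is the Koszul differential. In the local ring at the unit, the $x_i$ form a regular sequence generating the ideal of $L$. So after localization both complexes are free resolutions of the same module, and our map is a homotopy equivalence.

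Hence the cycles $1\otimes(x_i\otimes x_j-x_j\otimes x_i)$ span the second homology of $\partial$. The functional $\psi$ therefore kills all $2$-cycles, so it factors through $\partial$.
\end{proof}

\subsection{Rigidity}
We return to the setting of Section \ref{ssec:KZ}.

\begin{Thm}\label{thm:rigid}
Let $(\Delta,\Psi)$ be a quasi-coaction of $\cD$ on $\cU(L)\fps$ with a ribbon $\vartheta$-braid $\cE$. Assume that $\cE^{(0)}=1\otimes\exp(-\pi isZ)$ for a parameter $s\in\R$. Then there are a parameter $\zeta$ with constant term $s$ and an $L$-invariant $\cG$ such that twisting by $(1,\cG)$ takes $(\Psi,\cE)$ to $(\Psi_\zeta,\cE_\zeta)$.
\end{Thm}

\begin{proof}
Multiply $\cE$ and all $\cE_\zeta$ on the right by $\exp(\pi isZ_1)$, keeping their names. They become ribbon $\sigma$-braids with constant term $1$, where $\sigma=\sigma_s$. Start with $\zeta=s$. Suppose that $(\Psi,\cE)$ and $(\Psi_\zeta,\cE_\zeta)$ agree modulo $h^n$ for some $n\ge1$, and put
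\[
\psi=(\Psi-\Psi_\zeta)^{(n)},\qquad e=(\cE-\cE_\zeta)^{(n)}.
\]
Subtracting the identities \eqref{eq:pent} and \eqref{eq:b1} for the two pairs, we get $d\psi=0$ and
\begin{equation}\label{eq:key}
e_{01,2}-e_{02}=(\sigma_2-1)(\psi-\psi_{021}).
\end{equation}

The kernel of $\sigma-1$ on $\fg$ is $\fl$, so we can choose the functions in Lemma \ref{lem:koszul} of the form $x_j=y_j\circ\sigma-y_j$ with $y_j\in\cO(G)$. Evaluate \eqref{eq:key} on $1\otimes x_i\otimes y_j$. The left side gives zero, because $x_i|_L=0$. The right side gives the value of $\psi$ on $1\otimes(x_i\otimes x_j-x_j\otimes x_i)$. Hence $\psi=dT$. By averaging we may take $T$ to be $L$-invariant, and applying $\epsilon$ to leg $1$ shows that $(\id\otimes\epsilon)(T)=0$. After twisting $(\Psi,\cE)$ by $(1,1+h^nT)$ we may thus assume that $\psi=0$.

Now \eqref{eq:key} says that $e=1\otimes Y$ for some $Y\in\cU(G)$. The terms of order $n$ in \eqref{eq:b2} show that $Y$ is primitive, and \eqref{eq:b0} shows that it commutes with $\fl$. So $Y\in\C Z$. In the non-Hermitian case $e=0$. In the Hermitian case write $Y=-\pi iaZ$ and replace $\zeta$ by $\zeta+ah^n$. This makes $e=0$, and it does not change $\Psi_\zeta$ modulo $h^{n+1}$, since $\Psi_s^{(0)}$ is independent of $s$.

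The two pairs now agree modulo $h^{n+1}$. The successive twists and parameters converge $h$-adically.
\end{proof}

\subsection{Detecting the parameter}
Let $(\Delta,\Psi)$ be a quasi-coaction of $\cD$, and let $A\in\cU(G^2)$ be obtained from $\Psi^{(1)}-\Psi^{(1)}_{021}$ by applying $\epsilon$ to leg $0$. Suppose that $\sigma$ is an automorphism of $G$ admitting a ribbon $\sigma$-braid with constant term $1$. Then the first order terms of \eqref{eq:b1} give
\begin{equation}\label{eq:first}
(\sigma_2-1)A-(\sigma_2+1)t\in\cU(L\times G),
\end{equation}
where the two remaining legs are still numbered $1$ and $2$.

\begin{Prop}\label{prop:unique}
If the quasi-coactions $(\Delta,\Psi_\zeta)$ and $(\Delta,\Psi_{\zeta'})$ of $\cD$ are related by a twisting $(\cF,\cG)$, then $\zeta=\zeta'$.
\end{Prop}

\begin{proof}
We may assume that the pair is Hermitian. Let $Q$ be the equivariant projection of $\fg\otimes\fg$ onto the $G$-invariants. For an associator $\Psi$, put $\bar\Psi=(\epsilon\otimes\id\otimes\id)(\Psi)$ and
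\[
\delta(\Psi)=\Tr_{\fg\otimes\fg}(Q\,\bar\Psi Z_1\bar\Psi^{-1})\in\C\fps.
\]
Since the twisting preserves $\Delta$, the element $\cF$ is $G$-invariant and $u=(\epsilon\otimes\id)(\cG)$ is $L$-invariant. The twisting replaces $\bar\Psi$ by $\cF\Delta(u)\bar\Psi\cG_{12}^{-1}u_1^{-1}$. Here $\cF\Delta(u)$ commutes with $Q$, while $u_1$ and $\cG_{12}\in\cU(L\times G)\fps$ commute with $Z_1$. So $\delta(\Psi_\zeta)=\delta(\Psi_{\zeta'})$.

We have $\delta(\Psi_\zeta)=\sum_nh^n\delta_n(\zeta)$, where the $\delta_n$ are analytic functions on $\R$ and $\delta_0$ is constant. As $Q$ commutes with the flip and $Q(Z_1+Z_2)=(Z_1+Z_2)Q=0$,
\[
\delta_1(s)=\Tr\big(Q[\bar\Psi_s^{(1)},Z_1]\big)=-\tfrac12\Tr\big(Q[Z_1,A]\big).
\]
Write $t^\fm=t^++t^-$ with $t^\pm\in\fm_\pm\otimes\fm_\mp$. Taking the commutator of $Z_1$ with \eqref{eq:first} for $\sigma=\sigma_s$, we get
\[
(\sigma_2-1)[Z_1,A]=i(\sigma_2+1)(t^+-t^-).
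\]
The element $[Z_1,A]=-[Z_2,A]$ lies in the range of $\ad Z_2$, where the eigenvalues of $\sigma_2$ are of the form $(-e^{\pi s})^n$ with $n\in\Z\setminus\{0\}$. For $s\neq0$ we can therefore divide by $\sigma_2-1$ and obtain $[Z_1,A]=-i\tanh(\pi s/2)\,t^\fm$. By continuity,
\[
\delta_1(s)=\tfrac i2\Tr(Qt^\fm)\tanh(\pi s/2)\qquad(s\in\R).
\]
Here $\Tr(Qt^\fm)\ne0$, since $\Tr(Q(X\otimes Y))$ is a nonzero multiple of $(X,Y)$.

Thus $\delta_1$ is injective on $\R$, so $\zeta$ and $\zeta'$ have the same constant term $s$. If $\zeta-\zeta'$ had a leading term $ah^n\ne0$, then $\delta(\Psi_\zeta)-\delta(\Psi_{\zeta'})$ would have the leading term $a\delta_1'(s)h^{n+1}\neq0$.
\end{proof}

\begin{Cor}\label{cor:braids}
The ribbon $\vartheta$-braids for $(\Delta,\Psi_\zeta)$ are exactly the elements $\cE_\zeta g_1$ with $g\in Z(G)$.
\end{Cor}

\begin{proof}
These elements are ribbon $\vartheta$-braids. Let $\cE$ be any ribbon $\vartheta$-braid, with constant term $1\otimes k$. The automorphism $\sigma'=(\Ad k)\vartheta$ is trivial on $\fl$, so it commutes with $\sigma=\sigma_s$. By \eqref{eq:first}, both $(\sigma_2-1)(A-t)$ and $(\sigma'_2-1)(A-t)$ equal $2t$ modulo $\cU(L\times G)$. Apply $\sigma'_2-1$ to the first, apply $\sigma_2-1$ to the second, and subtract. This gives $(\sigma'_2-\sigma_2)t^\fm\in\cU(L\times G)\cap(\fm\otimes\fg)=0$, so $\sigma'=\sigma$. After multiplying $\cE$ by a central element we may assume that $\cE^{(0)}=\cE_\zeta^{(0)}$.

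In the non-Hermitian case, the induction step in Theorem \ref{thm:rigid} with $\psi=0$ gives $\cE=\cE_\zeta$. In the Hermitian case, that theorem and Proposition \ref{prop:unique} give an $L$-invariant $\cG\in\cU(L\times G)\fps$ conjugating $\cE e^{\pi Z_1}$ to
\begin{equation}\label{eq:D}
\cE_\zeta e^{\pi Z_1}=\exp(\Delta(D_\zeta)-D_\zeta\otimes1),\qquad D_\zeta=-hC+\pi(1-i\zeta)Z.
\end{equation}
As $D_\zeta$ is central in $\cU(L)\fps$, this element commutes with $\cG$. Hence $\cE=\cE_\zeta$.
\end{proof}

\section{Letzter--Kolb coideals}\label{sec:LK}

\subsection{The coideals and their $K$-matrices}\label{ssec:coideal}
We recall the definitions in the normalization of \cite{D2}. Choose a Cartan subalgebra of $\fu$ with complexification $\fh$, simple roots $\alpha_i$ ($i\in I$), and root vectors with $X_\alpha^*=X_{-\alpha}$ and $[X_\alpha,X_{-\alpha}]=H_\alpha$. The Hopf $*$-algebra $U_h(\fg)$ has the usual generators, with
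\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad E_i^*=F_iK_i.
\]
Its $R$-matrix is $\sR=(\sum_{\nu\ge0}\sR_\nu)\,q^{-t^\fh}$. Here $t^\fh$ is the Cartan part of $t$, $\sR_0=1$, and $\sR_\nu\in U_q(\fn^+)_\nu\otimes U_q(\fn^-)_{-\nu}$. Fix an algebra isomorphism $\iota_0\colon U_h(\fg)\to U(\fg)\fps$ that is the identity modulo $h$. It makes $V\fps$ a $U_h(\fg)$-module for every finite dimensional $G$-module $V$.

Let $\theta\ne\id$ be an involution of $\fu$ in Satake form, with black vertices $X\subset I$ and diagram involution $\tau$. It acts on $\fh^*$ by $\Theta=-w_X\tau$. Write $w_0=-\tau_0$ and $\beta=\tau\tau_0$. Then $\theta=(\Ad zm_Xm_0)\beta$, where $z$ lies in the maximal torus of $U$ and $m_X,m_0$ are the canonical lifts of $w_X,w_0$. In the Hermitian case $\beta=\id$.

The algebra $B=U_h^\bt(\fg^\theta)$, where $\bt=(c_i,s_i)_{i\notin X}$, is topologically generated by $\fh^\theta$, $U_h(\fg_X)$ and
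\[
B_i=F_i-c_iz_{\tau(i)}T_{w_X}(E_{\tau(i)})K_i^{-1}+s_i\kappa_i\frac{K_i^{-1}-1}{q_i^{-1}-1}\qquad(i\notin X).
\]
Here $z_i=z(\alpha_i)$, $\kappa_i$ is a fixed square root of $z_i$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The \emph{standard} parameter $\bt=0$ is given by $c_i=q^{-(\alpha_i^-,\alpha_i^-)}$ and $s_i=0$, where $\alpha_i^-=\frac12(\alpha_i-\Theta\alpha_i)$. In the non-Hermitian case $\cT^*=\{0\}$.

In the Hermitian case the restricted root system is of type $\mathrm C_r$ (\emph{S-type}) or $\mathrm{BC}_r$ (\emph{C-type}). The simple roots restricting to its last simple root are called \emph{distinguished}. The list of Satake diagrams shows that they are the roots so named in \cite{D1,D2}. The set $\cT^*$ allows the following departures from the standard parameter.
\begin{itemize}
\item S-type: there is one distinguished root $\alpha_o$, it is orthogonal to the black roots, and $s_o\in i\R\fps$.
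\item C-type: there are two distinguished roots $\alpha_o,\alpha_{\tau(o)}$. We allow $c_o\in\R\fps$ with $c_o^{(0)}>0$, while $c_oc_{\tau(o)}$ keeps its standard value.
\end{itemize}

Fix $\bt\in\cT^*$. Then $B$ is a right coideal \cite{Le1,Ko1} and is $*$-invariant \cite[proof of Theorem 3.11]{D1}. Its image in $U(\fg)$ is $U(\fl)$, where $\fl=\fg^\theta_\bt$ is the Lie algebra generated by $\fh^\theta$, $\fg_X$ and
\[
b_i=X_{-\alpha_i}+c_i^{(0)}\theta(X_{-\alpha_i})+s_i^{(0)}\kappa_iH_{\alpha_i}\qquad(i\notin X).
\]
For $\bt=0$ we have $\fl=\fg^\theta$ \cite[Lemma 2.8]{Ko1}.

The Balagovi\'c--Kolb $K$-matrix $\sK$ is an invertible operator on the modules $V\fps[h^{-1}]$. We need the following features of its construction, for which see \cite{BK,Ko2} and \cite[\S3.3 and Appendix C]{D1}.
\begin{itemize}
\item[(K1)] For $\bt=0$ it is $\sK^0=\mathfrak X\,\xi\,T_{w_X}^{-1}T_{w_0}^{-1}$. Here $\mathfrak X=\sum_{\nu\ge0}\mathfrak X_\nu$ with $\mathfrak X_\nu\in U_q(\fn^+)_\nu$, $\mathfrak X_0=1$, and $\mathfrak X_\nu=0$ unless $\Theta\nu=-\nu$. The operator $\xi$ acts on each weight space by a unit of $\C\fps$, and the possible choices of $\xi$ form a torsor over $Z(G)$.
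\item[(K2)] For other $\bt$ it is $(\chi_\bt\otimes\id)(\sR_{21}(1\otimes\sK^0)\sR)$. Here $\chi_\bt$ is a character of the rational form of the standard coideal, with values in Laurent series. It equals $\epsilon$ on $U_q(\fg_X)$ and sends $K_\omega$ to a unit of $\C\fps$ for each weight $\omega=\Theta\omega$. (Its value on $B_o$ may have a pole.)
\item[(K3)] The element $\sE=\sR_{21}(1\otimes\sK)(\id\otimes\beta)(\sR)$ satisfies \eqref{eq:b0}--\eqref{eq:b2} for the coideal $B$, with $\Psi=1$. When its second leg is evaluated in a module, its first leg lies in $B[h^{-1}]$.
\end{itemize}
The elements $\sE$ are the \emph{Balagovi\'c--Kolb ribbon twist-braids}. Applying $\epsilon$ to leg $0$ in \eqref{eq:b0} and \eqref{eq:b2} gives
\begin{equation}\label{eq:K}
\sK\beta(b)=b\sK\quad(b\in B),\qquad\Delta(\sK)=\sE\,(\sK\otimes1).
\end{equation}

\subsection{Classical limit and Cayley transform}\label{ssec:cayley}
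Assume that $\theta$ is Hermitian, with normalized central element $Z_\theta$. We use the classical description of such pairs \cite{HC,Mo,KW}. There are strongly orthogonal positive roots $\gamma_1,\dots,\gamma_r$ whose coroots span $\fh^{-\theta}$. The positive restricted roots are the $\gamma_j$, each of multiplicity one, the $\frac12(\gamma_j\pm\gamma_l)$ with $j<l$, and in the C-type case the $\frac12\gamma_j$. Moreover, there are $e_j\in\fg_{\gamma_j}$ and $f_j=e_j^*$ with $[e_j,f_j]=H_{\gamma_j}$ such that
\[
Z_\theta=Z'+\tfrac12(f-e),\qquad e=\sum_je_j,\quad f=\sum_jf_j,\quad Z'\in\fh^\theta.
\]
(This is the Cayley transform of the decomposition $Z'+\frac i2\sum_jH_{\gamma_j}$ in a compact Cartan subalgebra.)

Put $H=[e,f]$. Then $(e,H,f)$ is an $\mathfrak{sl}_2$-triple commuting with $Z'$, we have $\theta H=-H$, and the eigenvalues of $\ad H$ lie in $[-2,2]$. The nondistinguished simple roots vanish on $H$. The distinguished ones satisfy $\alpha_o=\gamma_r$ in the S-type case and $\alpha_o(H)=\alpha_{\tau(o)}(H)=1$ in the C-type case.

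For $s\in\R$, define $\phi\in(-\frac\pi2,\frac\pi2)$ by $\sin\phi=\tanh(\pi s/2)$, and put $g_s=\exp(\frac{i\phi}2(e+f))\in U$. Then
\begin{equation}\label{eq:Z}
Z:=(\Ad g_s)(Z_\theta)=Z'+N,\qquad N=\tfrac12\cos\phi\,(f-e)+\tfrac i2\sin\phi\,H.
\end{equation}

\begin{Lem}\label{lem:cayley}
We have $\fl=(\Ad g_s)(\fg^\theta)$ for an $s\in\R$ satisfying
\begin{equation}\label{eq:s}
s=\pm\frac2\pi\log\big(\sqrt{1+c^2}+c\big)\quad\text{\rm(S-type)},\qquad s=\frac2\pi\log c_o^{(0)}\quad\text{\rm(C-type)}.
\end{equation}
In the S-type case $c=-is_o^{(0)}$, and the sign is that of $\kappa_o(Z,X_{\alpha_o})$. In the C-type case the distinguished roots are labeled so that $-i(\alpha_o-\alpha_{\tau(o)})$ is positive on the $\fh$-component of $Z$.
\end{Lem}

\begin{proof}
The algebras $\fh^\theta$, $\fg_X$ and the nondistinguished $b_i$ commute with $Z_\theta$ and $H$. So they commute with $[Z_\theta,H]=e+f$, and then with $e$, $f$ and $Z'$. In particular, they are fixed by $g_s$. It remains to match the distinguished generators up to nonzero scalars.

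\emph{S-type.} We have $\theta(X_{-\alpha_o})=-\kappa_o^2X_{\alpha_o}$. The element $f_r-e_r$ commutes with $Z_\theta$, so it is fixed by $\theta$. This forces $e_r=\varepsilon\kappa_oX_{\alpha_o}$ with $\varepsilon=\pm1$. By \eqref{eq:Z}, $\varepsilon$ is the sign of $\kappa_o(Z,X_{\alpha_o})$. Now
\[
b_o=\varepsilon\kappa_o(f_r-e_r+i\varepsilon cH_{\alpha_o}),\qquad
(\Ad g_s)(f_r-e_r)=\cos\phi\,(f_r-e_r)+i\sin\phi\,H_{\alpha_o}.
\]
These are proportional when $\varepsilon c=\tan\phi=\sinh(\pi s/2)$, which is \eqref{eq:s}.

\emph{C-type.} Let $\alpha_j$ be distinguished. The vectors $Y=X_{-\alpha_j}$ and $Y'=[e,Y]$ span a two-dimensional $\mathfrak{sl}_2$-module. On it $\ad Z_\theta$ has the eigenvalues $-\alpha_j(Z')\pm\frac i2$. They must lie in $\{0,\pm i\}$, so $\alpha_j(Z')=\frac i2\varepsilon_j$ with $\varepsilon_j=\pm1$. By \eqref{eq:Z}, the kernel of $\ad Z$ in this module is spanned by
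\[
Y+i\,\frac{\varepsilon_j+\sin\phi}{\cos\phi}\,Y'=Y+e^{\varepsilon_j\pi s/2}\,i\varepsilon_jY'.
\]
The module is invariant under $\theta=\exp(\pi\ad Z_\theta)$, and $\theta Y$ has $H$-weight $1$. So the case $s=0$ gives $\theta Y=i\varepsilon_jY'$. Hence $\Ad g_s$ sends $Y+\theta Y$ to a multiple of $Y+e^{\varepsilon_j\pi s/2}\theta Y$.

Since $Z'\in\fh^\theta$ commutes with $\fg_X$ and $\Theta=-w_X\tau$, we have $\varepsilon_{\tau(j)}=-\varepsilon_j$. The $\fh$-component of $Z$ is $Z'+\frac i2\sin\phi\,H$, so our labeling means that $\varepsilon_o=1$. Both generators therefore match when $c_o^{(0)}=e^{\pi s/2}$.
\end{proof}

Thus $\fl=\fg^\vartheta$ for an involution $\vartheta$ conjugate to $\theta$ under $U$, and we use the notation of Section~\ref{ssec:KZ} for it. In the Hermitian case we take $Z$ and $s$ as above and put $m=\exp(\pi Z)$. The other choice $-Z$ needs no separate treatment. It changes the signs of \eqref{eq:s} and of $\zeta$, leaves $\sigma_s$, $\Psi_\zeta$ and $\cE_\zeta$ intact, and multiplies $m$ by a central element. In the non-Hermitian case we put $\vartheta=\theta$, $s=0$ and $m=zm_Xm_0$. In both cases $\vartheta=(\Ad m)\beta$.

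\subsection{The constant term of the $K$-matrix}

\begin{Prop}\label{prop:k}
The operator $\sK$ preserves every $V\fps$. Its constant term is an element $k\in G$ with $(\Ad k)\beta=\sigma_s$, that is, $k\in\exp(-\pi isZ)\,m\,Z(G)$.
\end{Prop}

\begin{proof}
Let $V$ be irreducible with highest weight $\lambda$, and let $\eta$ generate the lowest weight space of $V\fps$. We claim that
\begin{equation}\label{eq:corner}
\sK\eta\ \text{ lies in }V\fps\text{ and has weight }w_X\lambda.
\end{equation}
The vector $\eta'=\xi T_{w_X}^{-1}T_{w_0}^{-1}\eta$ has these properties. If $\nu\ge0$ and $w_X\lambda+\nu$ is a weight of $V$, then $\nu\le\lambda-w_X\lambda$. So $\nu$ is a sum of black simple roots, and $\Theta\nu=\nu$. By (K1) we get $\sK^0\eta=\eta'$.

For $\bt\neq0$ we have $\Theta=w_Xw_0$, so $\omega=w_X\lambda+w_0\lambda$ is fixed by $\Theta$, and
\[
\sR_{21}(1\otimes\sK^0)\sR\,(1\otimes\eta)=\sum_\nu(\sR_\nu)_{21}(K_{-\omega}\otimes\eta').
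\]
Again only sums $\nu$ of black simple roots contribute. The character $\chi_\bt$ kills the terms with $\nu\neq0$, so $\sK\eta=\chi_\bt(K_{-\omega})\eta'$. This proves \eqref{eq:corner}.

For each $i\in I$ the algebra $\fl$ meets $X_{-\alpha_i}+\fb^+$. Being $*$-invariant, it also meets $X_{\alpha_i}+\fb^-$, and so does $\beta(\fl)$. Induction on the height of weights shows that a lowest weight vector generates $V$ under $\beta(\fl)$. By Nakayama's lemma $V\fps=\beta(B)\eta$. Hence $\sK V\fps=B\sK\eta\subset V\fps$, by \eqref{eq:K} and \eqref{eq:corner}.

The second identity in \eqref{eq:K} gives $\epsilon(k)=1$ and $\Delta(k)=k\otimes k$, so $k\in G$. The first shows that $\sigma=(\Ad k)\beta$ is trivial on $\fl$. From now on let $\lambda$ be the highest root. By \eqref{eq:corner},
\begin{equation}\label{eq:corner2}
(\Ad k)(X_{-\lambda})\in\fg_{w_X\lambda}.
\end{equation}
In the non-Hermitian case $\sigma=\pm1$ on $\fm$, by Schur's lemma and the invariance of the form. If $\sigma=\id$, then $\beta=\id$ and $k$ is central, which contradicts \eqref{eq:corner2} because $w_X\lambda>0$. So $\sigma=\theta$.

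In the Hermitian case $\sigma=\Ad k$ acts on $\fm_\pm$ by mutually inverse scalars. So $\sigma=\exp(a\ad Z)$, where $a=\pi(1-is')$ for some $s'\in\C$. We have $\lambda(H)=(w_X\lambda)(H)=2$. Thus $X_{-\lambda}$ is the square of a lowest weight vector in an $\mathfrak{sl}_2$-submodule $S^2\C^2\subset\fg$, on which $Z'$ is a scalar. By \eqref{eq:corner2}, $\exp(aN)$ sends the lowest weight line of $\C^2$ to the highest one. On $\C^2$ we have $N^2=-\frac14$, so $\exp(aN)=\cos\frac a2+2N\sin\frac a2$. The vanishing of its lower diagonal entry reads
\[
0=\cos\frac a2-i\sin\frac a2\sin\phi=i\Big(\sinh\frac{\pi s'}2-\cosh\frac{\pi s'}2\tanh\frac{\pi s}2\Big).
\]
Hence $s'\in s+2i\Z$ and $\sigma=\sigma_s$.
\end{proof}

\subsection{Multiplier algebra model}

\begin{Lem}\label{lem:lift}
For finite dimensional $G$-modules $V$ and $V'$, the reduction map $\Hom_B(V\fps,V'\fps)\to\Hom_L(V,V')$ is surjective.
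\end{Lem}

\begin{proof}
As $B$ is a right coideal, a map $T$ between $U_h(\fg)$-modules is $B$-linear if and only if it is $B$-invariant for the action $x\cdot T=x_{(1)}TS(x_{(2)})$. By (R), it therefore suffices to lift each $L$-fixed vector $y$ of a $G$-module $M$ to a $B$-invariant vector of $M\fps$.

Let $G$ act on itself by $g\cdot x=gx\beta(g)^{-1}$. By Proposition \ref{prop:k}, the element $k\beta$ of $G\rtimes\langle\beta\rangle$ is semisimple. So the orbit of $k$ is closed \cite[Theorem 9.2]{Bo}. Its stabilizer $G^{\sigma_s}$ is connected, since $G$ is simply connected \cite[\S8]{St}, and hence equals $L$. Thus $g\cdot k\mapsto gy$ is a regular map on a closed subvariety of $G$, and it extends to a regular map $G\to M$.

For a large enough $G$-module $W$, this extension factors through a linear map $p\colon\End(W)\to M$. Let $G$ act on $\End(W)$ by $g\cdot T=gT\beta(g)^{-1}$. Averaging over $U$, we make $p$ equivariant and keep $p(k)=y$.

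Now $\End(W)$ is the reduction of the $U_h(\fg)$-module of maps from the $\beta$-twist of $W\fps$ to $W\fps$. By \eqref{eq:K} and Proposition \ref{prop:k}, $\sK$ is a $B$-invariant vector of that module. By (R), $p$ lifts to a $U_h(\fg)$-linear map $\tilde p$. Then $\tilde p(\sK)$ is the required lift of $y$.
\end{proof}

A \emph{model} of $B$ is a homomorphism $\iota=(\Ad u)\iota_0\colon U_h(\fg)\to\cU(G)\fps$, with $u\in1+h\,\cU(G)\fps$, such that $\iota(B)$ and $\cU(L)\fps$ have the same image in $\End(V)\fps$ for every finite dimensional $G$-module $V$. We may normalize $u$ by $\epsilon(u)=1$. By (R), every homomorphism that equals $\iota_0$ modulo $h$ has the form $(\Ad u)\iota_0$.

\begin{Prop}\label{prop:model}
The coideal $B$ has a model.
\end{Prop}

\begin{proof}
Each irreducible $L$-module $V_\rho$ is a summand of a $G$-module $W$. By Lemma \ref{lem:lift}, the $h$-adically complete algebra $\End_B(W\fps)$ reduces modulo $h$ to $\End_L(W)$. Lifting the projection onto $V_\rho$ to an idempotent, we get a $B$-module $V_\rho\fps$ deforming $V_\rho$. Together these modules define a homomorphism $\varphi\colon B\to\cU(L)\fps$.

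Let $V$ be an irreducible $G$-module. With the action $\varphi$, the module $V\fps$ is a sum of modules $V_\rho\fps$, and so a $B$-summand of some $W\fps$. By Lemma \ref{lem:lift}, the identity map of $V$ lifts to an intertwiner $u_V$ from $\iota_0|_B$ to $\varphi$. So $u=(u_V)_V$ satisfies $(\Ad u)\iota_0|_B=\varphi$. In any $\End(V)\fps$ the images of $\varphi(B)\subset\cU(L)\fps$ agree modulo $h$, as $L$ is connected. By Nakayama's lemma they are equal.
\end{proof}

Given a model $\iota$, define $\Delta_h$ and $\beta_h$ on $\cU(G)\fps$ by $\Delta_h\iota=(\iota\otimes\iota)\Delta$ and $\beta_h\iota=\iota\beta$, and put $\cR_h=(\iota\otimes\iota)(\sR)$. Since $B$ is a coideal, $\Delta_h$ restricts to a coaction
\[
\alpha_h\colon\cU(L)\fps\to\cU(L\times G)\fps.
\]
This is the \emph{multiplier algebra model} of \cite{D2}. (There $\Ad u$ is applied only to the zeroth leg. Twisting by $((u\otimes u)\Delta_h(u)^{-1},1\otimes u)$ converts that version into ours.) By Proposition \ref{prop:k}, the element $\cE_h=(\iota\otimes\iota)(\sE)$ has no negative powers of $h$. So by (K3) it lies in $\cU(L\times G)\fps$ and is a ribbon $\beta_h$-braid, with constant term $1\otimes k$.

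\section{Comparison theorem}\label{sec:compar}

\subsection{Drinfeld twists}\label{ssec:drinfeld}
Fix a model $\iota$. A \emph{Drinfeld twist} is an element $\cF$ twisting $(\Delta,\Phi_\KZ)$ to $(\Delta_h,1)$. Drinfeld's theorem \cite{Dr1,Dr2} says that there is one that also twists $e^{-ht}$ to $\cR_h$. (It provides such an $\cF_0$ for $\iota_0$, and then $(u\otimes u)\cF_0\Delta(u)^{-1}$ works for $\iota$.) The first claim below is the multiplier version of \cite[Proposition 3.2]{Dr2}.

\begin{Lem}\label{lem:drinfeld}
Two Drinfeld twists differ by a factor $(c\otimes c)\Delta(c)^{-1}$ with a central $c\in1+h\,\cU(G)\fps$. Every Drinfeld twist $\cF$ takes $e^{-ht}$ to $\cR_h$, and admits a unique $v\in1+h\,\cU(G)\fps$ such that
\[
\beta_h=(\Ad v)\beta,\qquad\cF=(v\otimes v)(\beta\otimes\beta)(\cF)\Delta(v)^{-1}.
\]
\end{Lem}

\begin{proof}
Let $\cF,\cF'$ be Drinfeld twists that agree modulo $h^n$. Then $\psi=(\cF'-\cF)^{(n)}$ is $G$-invariant and satisfies $d\psi=0$ in the complex of the trivial subgroup. In Lemma \ref{lem:koszul}, choose the $x_i$ to span a conjugation invariant copy of $\fg^*$. As $\fg^*$ has no nonzero invariant skew form, $\psi=dT$, and by averaging we may take $T$ central. Multiplying $\cF$ by $(c\otimes c)\Delta(c)^{-1}$ with $c=1+h^nT$ gives a Drinfeld twist that agrees with $\cF'$ modulo $h^{n+1}$. This proves the first claim. The second follows, since such factors do not change $e^{-ht}$.

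By (R) we have $\beta_h=(\Ad w)\beta$ with $w^{(0)}=1$ and $\epsilon(w)=1$. As $\beta$ fixes $\Phi_\KZ$ and $\beta_h$ preserves $\Delta_h$, the element $(w\otimes w)(\beta\otimes\beta)(\cF)\Delta(w)^{-1}$ is again a Drinfeld twist. So a central multiple $v$ of $w$ has the required properties. Two choices of $v$ differ by a central group-like element with constant term $1$. It equals $1$, since $\fg$ has trivial center.
\end{proof}

\subsection{The equivalence}

\begin{Thm}\label{thm:main}
Let $\theta$ be in Satake form and $\bt\in\cT^*$.
\begin{enumerate}
\item The connected subgroup $L=G^\theta_\bt$ with Lie algebra $\fg^\theta_\bt$ is conjugate to $G^\theta$, and $U_h^\bt(\fg^\theta)$ has a model.
\item For every model, the coaction $(\cU(L)\fps,\alpha_h)$ is a twisting of the quasi-coaction $(\cU(L)\fps,\Delta,\Psi_\zeta)$ of $\cD$ for a unique parameter $\zeta=s+\mu$, which is independent of the model. In the non-Hermitian case $\zeta=0$. In the Hermitian case $s$ is given by \eqref{eq:s} and $\mu\in h\R\fps$.
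\item Every such twisting extends uniquely to a twisting of $\beta$ into $\beta_h$. The ribbon $\beta$-braids of $(\Delta,\Psi_\zeta)$ are the elements
\[
\exp\big(-h(2t^\fl_{01}+C_1)-\pi i(s+\mu)Z_1\big)\,(mg)_1\qquad(g\in Z(G)),
\]
and the twisting maps them bijectively onto the Balagovi\'c--Kolb ribbon twist-braids $\cE_h$, preserving constant terms.
\end{enumerate}
\end{Thm}

\begin{proof}
Part (1) is Lemma \ref{lem:cayley} together with Proposition \ref{prop:model}.

\emph{Existence and uniqueness.} Choose $\cF$ and $v$ as in Lemma \ref{lem:drinfeld}. Applying (R) in each block, choose a twist $\cG\in\cU(L\times G)\fps$ with $\alpha_h=\cG\Delta(\cdot)\cG^{-1}$. Twisting by $(\cF^{-1},\cG^{-1})$ and $v^{-1}$ gives a quasi-coaction $(\Delta,\Psi)$ of $\cD$, and turns $\cE_h$ into a ribbon $\beta$-braid $\cE$ with constant term $1\otimes k$. By Proposition \ref{prop:k}, $k=\exp(-\pi isZ)mg$ with $g\in Z(G)$. So Theorem \ref{thm:rigid} applies to the ribbon $\vartheta$-braid $\cE(mg)_1^{-1}$. It shows that our coaction is a twisting of $(\Delta,\Psi_\zeta)$ with $\zeta^{(0)}=s$. By Proposition \ref{prop:unique}, $\zeta$ is unique.

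\emph{Ribbon braids.} The first component of any twisting as in (2) is a Drinfeld twist. By Lemma \ref{lem:drinfeld} and \eqref{eq:twistE}, we get a bijection between the ribbon $\beta$-braids and the ribbon $\beta_h$-braids that preserves constant terms. By Corollary \ref{cor:braids}, the former are the elements listed in (3). There are $|Z(G)|$ of them, and by (K1) there are as many braids $\cE_h$. This proves (3).

\emph{Independence of the model.} Only the Hermitian case remains, where $\beta=\id$ and $v=1$. Apply $\epsilon$ to leg $0$ in \eqref{eq:twistE} and \eqref{eq:D}. This shows that on $\fg\fps$ the operator $\exp(D_\zeta)$ is conjugate to $\iota_0(\sK)$ by an element with constant term $1$. So if two models have parameters $\zeta$ and $\zeta'$, then $w\exp(D_\zeta)=\exp(D_{\zeta'})w$ with $w^{(0)}=1$. The operator $\exp(D_\zeta)$ preserves $\fl$ and $\fm_\pm$, and on $\fm_+$ it is the scalar $-e^{\pi\zeta-hC|_{\fm_+}}$. Taking the $\fm_+$-corner of the last equality gives $e^{\pi\zeta}=e^{\pi\zeta'}$, so $\zeta=\zeta'$.

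\emph{Reality.} Since $B$ and $\cU(L)$ are $*$-invariant, $\iota'(x)=\iota(x^*)^*$ is again a model. Its coproduct is $x\mapsto\Delta_h(x^*)^*$. Let $(\cF,\cG)$ twist $(\Delta,\Psi_\zeta)$ to the coaction defined by $\iota$. Unitarity gives $(\Phi_\KZ^*)^{-1}=\Phi_\KZ$ and $(\Psi_\zeta^*)^{-1}=\Psi_{\bar\zeta}$. Hence $((\cF^*)^{-1},(\cG^*)^{-1})$ twists $(\Delta,\Psi_{\bar\zeta})$ to the coaction defined by $\iota'$. As the parameter is unique and independent of the model, $\bar\zeta=\zeta$.
\end{proof}

\begin{thebibliography}{BW2}

\bibitem[BK]{BK} M. Balagovi\'c and S. Kolb, \emph{Universal K-matrix for quantum symmetric pairs}, J. Reine Angew. Math. \textbf{747} (2019), 299--353.

\bibitem[BW1]{BW1} H. Bao and W. Wang, \emph{A new approach to Kazhdan--Lusztig theory of type B via quantum symmetric pairs}, Ast\'erisque \textbf{402} (2018).

\bibitem[BW2]{BW2} H. Bao and W. Wang, \emph{Canonical bases arising from quantum symmetric pairs of Kac--Moody type}, Compos. Math. \textbf{157} (2021), 1507--1537.

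\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[Br]{Br} A. Brochier, \emph{A Kohno--Drinfeld theorem for the monodromy of cyclotomic KZ connections}, Comm. Math. Phys. \textbf{311} (2012), 55--96.

\bibitem[DM]{DM} K. De Commer and M. Matassa, \emph{Quantum flag manifolds, quantum symmetric spaces and their associated universal K-matrices}, Adv. Math. \textbf{366} (2020), 107029.

\bibitem[D1]{D1} K. De Commer, S. Neshveyev, L. Tuset and M. Yamashita, \emph{Ribbon braided module categories, quantum symmetric pairs and Knizhnik--Zamolodchikov equations}, Comm. Math. Phys. \textbf{367} (2019), 717--769.

\bibitem[D2]{D2} K. De Commer, S. Neshveyev, L. Tuset and M. Yamashita, \emph{Comparison of quantizations of symmetric spaces: cyclotomic Knizhnik--Zamolodchikov equations and Letzter--Kolb coideals}, Forum Math. Pi \textbf{11} (2023); arXiv:2009.06018.

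\bibitem[Dr1]{Dr1} V. G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. \textbf{1} (1990), 1419--1457.

\bibitem[Dr2]{Dr2} V. G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.

\bibitem[En]{En} B. Enriquez, \emph{Quasi-reflection algebras and cyclotomic associators}, Selecta Math. \textbf{13} (2007), 391--463.

\bibitem[EE]{EE} B. Enriquez and P. Etingof, \emph{Quantization of classical dynamical $r$-matrices with nonabelian base}, Comm. Math. Phys. \textbf{254} (2005), 603--650.

\bibitem[HC]{HC} Harish-Chandra, \emph{Representations of semisimple Lie groups. VI}, Amer. J. Math. \textbf{78} (1956), 564--628.

\bibitem[Ko1]{Ko1} S. Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267} (2014), 395--469.

\bibitem[Ko2]{Ko2} S. Kolb, \emph{Braided module categories via quantum symmetric pairs}, Proc. Lond. Math. Soc. \textbf{121} (2020), 1--31.

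\bibitem[KW]{KW} A. Kor\'anyi and J. A. Wolf, \emph{Realization of hermitian symmetric spaces as generalized half-planes}, Ann. of Math. \textbf{81} (1965), 265--288.

\bibitem[Le1]{Le1} G. Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra \textbf{220} (1999), 729--767.

\bibitem[Le2]{Le2} G. Letzter, \emph{Harish-Chandra modules for quantum symmetric pairs}, Represent. Theory \textbf{4} (2000), 64--96.

\bibitem[Mo]{Mo} C. C. Moore, \emph{Compactifications of symmetric spaces. II. The Cartan domains}, Amer. J. Math. \textbf{86} (1964), 358--378.

\bibitem[No]{No} M. Noumi, \emph{Macdonald's symmetric polynomials as zonal spherical functions on some quantum homogeneous spaces}, Adv. Math. \textbf{123} (1996), 16--77.

\bibitem[St]{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\end{thebibliography}

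\end{document}
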